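# CONVERGENCE AND MEROMORPHY OF 2-POINT FUNCTIONS FOR THE KASHIWARA ALGEBRA

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

For a quantum affine algebra, the 2-point functions of intertwiners for the Kashiwara algebra are matrix elements of the R-matrix, and are therefore meromorphic. We extend this to every symmetrizable Kac-Moody algebra, for $|q|\ne1$. On arbitrary Banach modules of $U^\pm$ we obtain an explicit domain of convergence. On finite dimensional modules with nilpotent Chevalley generators we obtain a meromorphic continuation to the whole space. It is entire if $|q|<1$ and the Dynkin diagram has no affine subdiagram. We also treat 2-point functions of $q$-vertex operators.

## §0. Introduction

In [N], Nakashima considered intertwiners between highest weight modules of the Kashiwara algebra $B_q(\mathfrak g)$ ([K]). For affine $\mathfrak g$ and finite dimensional auxiliary modules, he proved that their 2-point functions are given, as formal series, by the universal R-matrix ([N], Theorem 5.3). The algebraic side of this is now well understood, through the double construction ([F]) and through limits of fusion matrices ([ABRR], [EV]).

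On the analytic side, Kazhdan and Soibelman [KS] proved that these series converge and continue meromorphically when $|q|\neq1$. Etingof and Moura [EM] reproved this by reading crossing symmetry as a non-linear $q$-difference equation. Both proofs are for affine $\mathfrak g$. Banach completions of quantum groups were studied in [S], where an R-matrix is obtained over formal power series. To our knowledge, no convergence theorem has been available in indefinite type.

The purpose of this paper is to prove one for every symmetrizable $\mathfrak g$, together with the meromorphic continuation.

To state the result, let $\mathcal V,\mathcal W$ be any weight modules of $U_q(\mathfrak g)$, and let
$$\Phi:H(\lambda)\to H(\mu)\widehat\otimes\mathcal V,\qquad \Phi':H(\mu)\to H(\nu)\widehat\otimes\mathcal W$$
be intertwiners with leading terms $v_0,w_0$. Their 2-point function $\Xi(z)$ is a power series in $z=(z_i)_{i\in I}$. We evaluate it by a $U^+$-linear map $\pi_+:\mathcal V\to V$ and a $U^-$-linear map $\pi_-:\mathcal W\to W$. These maps replace the evaluation of an affinization at a point. Let $C_\beta\in U^+_\beta\otimes U^-_{-\beta}$ be the canonical element of the Killing form. Then
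$$C^{VW}(z)=\sum_\beta z^\beta C_\beta|_{V\otimes W}$$
is the image of the universal R-matrix without its Cartan factor. Write $(\alpha_i,\alpha_i)=2d_i$, $q_i=q^{d_i}$, and
$$\kappa=\frac{|1-q^2|}{|1-|q|^2|},\qquad \eta=\frac{|1-|q||}{1+|q|}.$$
Note that $\kappa=1$ for real $q$.

**Theorem.** (Proposition 1.1, Theorems 3.1 and 4.1.) *Let $\mathfrak g$ be a symmetrizable Kac-Moody algebra and let $|q|\ne1$. Then*
$$(\pi_+\otimes\pi_-)\,\Xi(z)=C^{VW}(z)(\pi_+v_0\otimes\pi_-w_0),$$
*and the following hold.*

(1) *Let $V,W$ be Banach spaces on which the generators are bounded. Then $C^{VW}(z)^{\pm1}$ converge absolutely, and $\|C^{VW}(z)^{\pm1}-1\|\le\eta$, whenever*
$$\kappa^2\sum_i d_i\max(|q_i|,|q_i|^{-1})\,\|e_i\|_V\|f_i\|_W\,|z_i|\le\frac1{30}.$$

(2) *Let $V,W$ be finite dimensional, with every $e_i\otimes f_i$ nilpotent. Then $C^{VW}(z)$ extends meromorphically to $\mathbf C^I$. For $|q|<1$ its poles lie on a locally finite family of hypersurfaces $z^{\delta}=\mathrm{const}$, where $\delta$ runs over the null roots of the affine subdiagrams. For $|q|>1$ the same holds for its inverse.*

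The affine case of (2) gives back the theorems of [N] and [KS]. The domain in (1) does not involve the off-diagonal entries of the Cartan matrix. Its constant $1/30$ cannot be replaced by $2$ for any $q\in(0,1)$ (see the Example in Sect.4).

Following [EM], we start from crossing symmetry. It multiplies the coefficient of $z^\beta$ by a power of $q$ whose exponent is quadratic in $\beta$. On finite dimensional modules of affine type this amounts to a shift of $z$, but in general two difficulties arise. First, the exponent can vanish for infinitely many $\beta$. We treat these weights by an $\mathfrak{sl}_2$ identity; this division into two cases is modelled on the Gabber-Kac theorem [GK]. Second, there is no difference equation with which to continue the series. We show that a shift survives along each affine subdiagram, and that the other terms are damped faster than any exponential.

Sect.1 fixes notations and computes $\Xi(z)$. Sect.2 gives two recursions for $C_\beta$. We prove (1) in Sect.3 and (2) in Sect.4. In Sect.5 we apply the method to the $q$-vertex operators of [FR].

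## §1. Preliminary

*1.1. Notations.* Let $\{\alpha_i\}_{i\in I}$ and $\{h_i\}_{i\in I}$ be the simple roots and coroots of $\mathfrak g$, with $I$ finite and $d_i\in\mathbf Z_{>0}$. For $\beta=\sum\beta_i\alpha_i\in Q_+=\bigoplus_i\mathbf Z_{\ge0}\alpha_i$, put $|\beta|=\sum\beta_i$ and $z^\beta=\prod z_i^{\beta_i}$. Choose $\rho$ with $(\rho,\alpha_i)=d_i$, and set
$$N(\beta)=(\rho,\beta)-\tfrac12(\beta,\beta)\in\mathbf Z.$$
Then
$$N(\alpha_i)=0,\qquad N(\beta+\gamma)=N(\beta)+N(\gamma)-(\beta,\gamma).\tag{1.1}$$

We fix $q\in\mathbf C^\times$ with $|q|\neq1$, and a logarithm of $q$. Put $c_i=q_i^{-1}-q_i$ and $t_i=q_i^{h_i}$. The quantum algebra $U$, generated by $e_i,f_i,q^h$, and the Kashiwara algebra $B$, generated by $e_i'',f_i,q^h$, are those of [N], taken over $\mathbf C$. Besides the weight and Serre relations, they satisfy
$$[e_i,f_j]=\delta_{ij}\frac{t_i-t_i^{-1}}{q_i-q_i^{-1}},\qquad e_i''f_j=q^{(\alpha_i,\alpha_j)}f_je_i''+\delta_{ij}.$$
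Tensor products are formed by the homomorphisms $U\to U\otimes U$ and $B\to B\otimes U$ with $q^h\mapsto q^h\otimes q^h$ and
$$e_i\mapsto e_i\otimes1+t_i\otimes e_i,\qquad f_i\mapsto f_i\otimes t_i^{-1}+1\otimes f_i,\qquad e_i''\mapsto(1\otimes t_i^{-1})(e_i''\otimes1-c_i\otimes e_i).\tag{1.2}$$

Let $U^+$ and $U^-$ be generated by the $e_i$ and the $f_i$ respectively. They are unchanged by $q\mapsto q^{-1}$. Let $*$ be the anti-automorphism of $U^-$ fixing each $f_i$. The skew derivations $\partial_i$ and $\partial_i^*=*\,\partial_i\,*$ send $f_j$ to $\delta_{ij}$. For $y\in U^-_{-\beta}$ and $y'\in U^-_{-\gamma}$ they satisfy
$$\partial_i(yy')=\partial_i(y)y'+q^{(\alpha_i,\beta)}y\,\partial_i(y'),\qquad \partial^*_i(yy')=q^{(\alpha_i,\gamma)}\partial^*_i(y)y'+y\,\partial^*_i(y').\tag{1.3}$$
The Killing form $U^+\times U^-\to\mathbf C$ ([R], [T1]) satisfies $(1,1)=1$ and
$$c_i(e_ix,y)=(x,\partial_iy),\qquad c_i(xe_i,y)=(x,\partial_i^*y).\tag{1.4}$$
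By Tanisaki's theorem [T2], it is non-degenerate on each $U^+_\beta\times U^-_{-\beta}$ whenever $q$ is not a root of unity. Hence $\bigcap_i\ker\partial_i=\mathbf C$, and $\partial_i$ commutes with $\partial_i^*$.

Write $C_\beta=\sum_rx^\beta_r\otimes y^\beta_r$ for dual bases, with $C_\beta=0$ if $\beta\notin Q_+$, and put $C=\sum z^\beta C_\beta$. On $U^+\otimes U^-$ we let $\partial_i,\partial_i^*,*$ act on the second factor, and we abbreviate $e_i\otimes1$ to $e_i$. Then (1.4) says
$$\partial_iC_{\beta+\alpha_i}=c_i\,e_iC_\beta,\qquad \partial_i^*C_{\beta+\alpha_i}=c_i\,C_\beta e_i.\tag{1.5}$$
The first equation, together with $C_0=1$, determines $C$.

*1.2. 2-point functions.* The highest weight $B$-module $H(\lambda)=U^-u_\lambda$ is free over $U^-$, and $e_i''yu_\lambda=(\partial_iy)u_\lambda$. For a $U$-module $\mathcal V$ graded by weights, $H(\mu)\widehat\otimes\mathcal V$ denotes the completion which allows infinite sums in each weight. Intertwiners preserve weights. The *leading term* of $\Phi$ is the coefficient of $u_\mu$ in $\Phi u_\lambda$.

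The coefficient of $u_\nu$ in $(\Phi'\otimes1)\Phi u_\lambda$ has components in $\mathcal W_{\mu-\nu-\beta}\otimes\mathcal V_{\lambda-\mu+\beta}$. We interchange the two factors and multiply the $\beta$-component by $z^\beta$. The resulting series is the *2-point function* $\Xi(z)$.

The following is Nakashima's formula. We only observe that it needs no assumption on $\mathfrak g$.

**Proposition 1.1.** *Each $v_0\in\mathcal V_{\lambda-\mu}$ is the leading term of a unique intertwiner, and $\Xi(z)=C(v_0\otimes w_0)$.*

*Proof.* An intertwiner is the same as a vector of weight $\lambda$ killed by all $e_i''$. By (1.2) and (1.5), $\sum_{\beta,r} y_r^\beta u_\mu\otimes x_r^\beta v_0$ is such a vector. It is the only one with leading term $v_0$, since $\bigcap_i\ker\partial_i=\mathbf C$. By (1.2), the coefficient of $u_\nu$ in $\Phi'(yu_\mu)$ is $yw_0$ for $y\in U^-$. The formula follows. Q.E.D.

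*Remark 1.2.* (1) For affine $\mathfrak g$, the setting of [N] is obtained by taking affinizations for $\mathcal V,\mathcal W$. Then $z_0$ is the ratio of the spectral parameters, and $z_i=1$ for $i\neq0$.

(2) In any type, all modules $V$ of $U^+$ and $W$ of $U^-$ occur, with arbitrary vectors $\pi_+v_0$ and $\pi_-w_0$. Take for $\mathcal V,\mathcal W$ a lowest and a highest weight Verma module. If $e_i^p=0$ on $V$ and $f_i^p=0$ on $W$, one can use instead the integrable modules $U^+/\sum_i U^+e_i^p$ and $U^-/\sum_i U^-f_i^p$.

(3) Such modules are plentiful in indefinite type. If $\langle h_i,\alpha_j\rangle\le-2$ for all $i\ne j$, any family of matrices of square zero satisfies the Serre relations.

## §2. Recursions for the canonical element

*2.1. The inverse.* Write $D=C^{-1}=\sum z^\beta D_\beta$. The next lemma is the universal form of crossing symmetry. It is known ([T1]; [L], Chapter 4), and we verify it in our conventions.

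**Lemma 2.1.** *We have $D_\beta=(-1)^{|\beta|}q^{-N(\beta)}C_\beta^*$. Moreover, $D$ is the series $C$ for the parameter $q^{-1}$.*

*Proof.* Define $D_\beta$ by this formula. From (1.1) and (1.5),
$$\partial_iD_{\beta+\alpha_i}=-c_iq^{(\alpha_i,\beta)}D_\beta e_i,\qquad \partial_i^*D_{\beta+\alpha_i}=-c_iq^{(\alpha_i,\beta)}e_iD_\beta.\tag{2.1}$$
The first equation and (1.3) give $\partial_i(DC)=0$ for all $i$, so $DC=1$. On $U^-_{-\beta-\alpha_i}$, the operator $q^{-(\alpha_i,\beta)}\partial_i^*$ is $\partial_i$ for the parameter $q^{-1}$. Thus the second equation is the one which determines $C$ at $q^{-1}$. Q.E.D.

For $\beta\neq0$ we have
$$C_\beta+D_\beta=-\sum_{\gamma\neq0,\beta}C_\gamma D_{\beta-\gamma}.\tag{2.2}$$
By Lemma 2.1, this determines $C_\beta$ from lower terms unless $N(\beta)=0$.

*2.2. A rank one identity.* Fix $i$, and write $\alpha=\alpha_i$, $t=q_i$, $c=c_i$. Put $[k]=(t^k-t^{-k})/(t-t^{-1})$ and $\{k\}=t^{k-1}[k]$. Then
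$$C_{k\alpha}=\frac{c^k}{\{k\}!}\,e_i^k\otimes f_i^k,\qquad D_{k\alpha}=(-1)^kt^{k(k-1)}C_{k\alpha}.\tag{2.3}$$
Define an operator $F$ on $U^+$ and on $U^-$ by
$$Fx=e_ix-q^{(\alpha,\beta)}xe_i\quad(x\in U^+_\beta),\qquad Fy=f_iy-q^{(\alpha,\beta)}yf_i\quad(y\in U^-_{-\beta}).$$
Set $F^{(k)}=F^k/[k]!$ and $C'_\beta=\sum_{l\ge0}C_{\beta-l\alpha}D_{l\alpha}$.

**Lemma 2.2.** *Let $m=\langle h_i,\beta\rangle$.*

(1) *If $m\geq1$, then $\sum_{k\ge0}t^{k^2}(F^{(k)}\otimes F^{(k)})\,C'_{\beta-k\alpha}=0$.*

(2) *If $m\ge4p$, then $U^+_\beta\subset U^+e_i^pU^+$ and $U^-_{-\beta}\subset U^-f_i^pU^-$.*

*Proof.* We first recall the structure of the $F$-stable subalgebra $K=\ker\partial_i^*$ (cf. [L], Chapter 38). Let $K'\subset K$ be generated by the $F^kf_j$ with $j\ne i$. Since $F$ is a skew derivation, it preserves $K'$, and it is locally nilpotent there by the Serre relations. As $f_iK'\subset K'+K'f_i$, we have $U^-=\sum_kK'f_i^k$. For $y\in K$ we have $\partial_i^*(yf_i^k)=\{k\}yf_i^{k-1}$, and it follows that $K=K'$.

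On $U^-_{-\gamma}$ with $\langle h_i,\gamma\rangle=n$, (1.3) gives $\partial_iF=t^2F\partial_i+1-t^{2n}$. Define $E=t^{2-n}\partial_i/(t-t^{-1})$ on this space. Then $EF-FE=[-n]$. Hence $K$ is an integrable $U_t(\mathfrak{sl}_2)$-module, in which $K\cap U^-_{-\gamma}$ has weight $-n$.

(1) On the weight $-m<0$ of an integrable module,
$$\sum_k(-1)^kt^{k(m-1)}F^{(k)}E^{(k)}=0.\tag{2.4}$$
Indeed, in the simple module of highest weight $j+s$ with $j-s=m$, the operator $F^{(k)}E^{(k)}$ acts on this weight by ${j\brack k}{s+k\brack s}$. As a function of $k$, the product $t^{k(m-1)}{s+k\brack s}$ is a linear combination of the $t^{kb}$ with $b\in\{1-j,3-j,\dots,j-1\}$. For these $b$, the $q$-binomial theorem gives $\sum_k(-1)^kt^{kb}{j\brack k}=0$.

On $U^-_{-\beta}$ we have $E^k=t^{k(k+1-m)}(-c)^{-k}\partial_i^k$. So (2.4) reads
$$\sum_k\frac{t^{k^2}}{c^k\,[k]!^2}F^k\partial_i^k=0\qquad\text{on }K\cap U^-_{-\beta}.$$
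By (1.3), (1.5) and (2.1),
$$\partial_i^*C'_\gamma=0,\qquad \partial_iC'_{\gamma+\alpha}=c\,(F\otimes1)C'_\gamma .$$
Applying the preceding identity to the second factor of $C'_\beta$ gives (1).

(2) Write $y\in U^-_{-\beta}$ as $\sum y_kf_i^k$ with $y_k\in K$. For $k<p$, the weight of $y_k$ is $2k-m\le-2p$, so $y_k\in F^{2p}K\subset U^-f_i^pU^-$. The isomorphism $f_j\mapsto e_j$ gives the assertion for $U^+$. Q.E.D.

## §3. Convergence

For $X\in U^+\otimes U^-$, let $\|X\|$ be the infimum of $\sum|a_{w,w'}|$ over all expressions $X=\sum a_{w,w'}\,e_w\otimes f_{w'}$, where $e_w,f_{w'}$ are monomials in the generators. This norm is submultiplicative and invariant under $*$. For Banach modules $V,W$, give $V\otimes W$ the projective norm. An element $X\in U^+_\beta\otimes U^-_{-\beta}$ then acts with norm at most $\|X\|\prod_i(\|e_i\|_V\|f_i\|_W)^{\beta_i}$. Part (1) of the Theorem therefore follows from the next result.

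**Theorem 3.1.** *For $r\in\mathbf R_{\ge0}^I$, put $\varepsilon_i=\kappa^2d_i\max(|q_i|,|q_i|^{-1})\,r_i$. If $\varepsilon=\sum_i\varepsilon_i\le1/30$, then*
$$\sum_{\beta\neq0}\bigl(\|C_\beta\|+\|D_\beta\|\bigr)r^\beta\le\eta.$$

*Proof.* By Lemma 2.1 the statement is invariant under $q\mapsto q^{-1}$, so let $|q|<1$. Let $s_n$ be the part of the sum with $|\beta|\le n$. We split $s_{n+1}$ into three parts.

(a) *Weights with $N(\beta)\neq0$.* Lemma 2.1 gives $\|D_\beta\|=|q|^{-N(\beta)}\|C_\beta\|$. As $|N(\beta)|\geq1$,
$$\|C_\beta+D_\beta\|\ge\bigl|\,\|C_\beta\|-\|D_\beta\|\,\bigr|\ge\eta\,\bigl(\|C_\beta\|+\|D_\beta\|\bigr).$$
By (2.2), these weights contribute at most
$$\frac1\eta\Bigl(\sum_{0<|\gamma|\le n}\|C_\gamma\|r^\gamma\Bigr)\Bigl(\sum_{0<|\gamma|\le n}\|D_\gamma\|r^\gamma\Bigr)\le\frac{s_n^2}{4\eta}.$$

(b) *Simple roots.* We have $|q_ic_i|\le d_i|1-q^2|=d_i\kappa(1-|q|^2)\le4d_i\kappa\eta$. So the simple roots contribute at most $2\sum_i|c_i|r_i\le8\eta\varepsilon$.

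(c) *The other weights with $N(\beta)=0$.* Here $\|D_\beta\|=\|C_\beta\|$ and $\sum_id_i\beta_i(\langle h_i,\beta\rangle-2)=0$. So we can choose $i$ with $m=\langle h_i,\beta\rangle\ge2$. Since $N(k\alpha_i)\ne0$ for $k\geq2$, the weight $\beta$ is not a multiple of $\alpha=\alpha_i$. Lemma 2.2(1) gives
$$C_\beta=-\sum_{l\ge1}C_{\beta-l\alpha}D_{l\alpha}-\sum_{k\ge1,\ l\ge0}t^{k^2}(F^{(k)}\otimes F^{(k)})\bigl(C_{\beta-(k+l)\alpha}D_{l\alpha}\bigr).\tag{3.1}$$

Put $\tau=|t|$. Since $|1-t^2|/|1-q^2|\le(1-\tau^2)/(1-|q|^2)$, we have
$$|\{k\}|\ge\kappa^{-1}(1+\tau^2+\dots+\tau^{2k-2}).\tag{3.2}$$
With (2.3) and $|c|\le2/\tau$, this yields $\|D_{l\alpha}\|r_i^l\le(2\varepsilon_i)^l$.

On a tensor factor of degree $\beta-j\alpha$, the operator $F$ has norm at most $1+\tau^{m-2j}\le1+\tau^{2-2j}$. Also $|[k]!|=\tau^{-k(k-1)/2}|\{k\}!|$. Hence, by (3.2), the operator in (3.1) satisfies
$$r_i^k\,\bigl\|t^{k^2}F^{(k)}\otimes F^{(k)}\bigr\|\le(\tau r_i)^k\prod_{j=1}^k\Bigl(\frac{1+\tau^{2j-2}}{|\{j\}|}\Bigr)^2\le4(\kappa^2\tau r_i)^k\le4\varepsilon_i^k .$$
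Every $C_\gamma$ on the right of (3.1) has $0<|\gamma|\le n$. So the sum of $\|C_\beta\|r^\beta$, over those $\beta$ for which $i$ was chosen, is at most
$$\Bigl(\frac{2\varepsilon_i}{1-2\varepsilon_i}+\frac{4\varepsilon_i}{(1-\varepsilon_i)(1-2\varepsilon_i)}\Bigr)s_n\le7\varepsilon_is_n .$$
Thus (c) contributes at most $14\varepsilon s_n$.

Altogether,
$$s_{n+1}\le\frac{s_n^2}{4\eta}+8\eta\varepsilon+14\varepsilon s_n .$$
Since $s_0=0$ and $\frac14+\frac{22}{30}<1$, induction gives $s_n\le\eta$ for all $n$. Q.E.D.

The unit circle must be excluded. By (2.3), already for $\mathfrak{sl}_2$ the radius of convergence is zero when $q$ is approximated sufficiently fast by roots of unity.

## §4. Meromorphic continuation

Call $J\subset I$ *affine* if it is a connected subdiagram of affine type, and let $\delta_J$ be its primitive positive null root. For affine $J$, the *level* of $\beta\in Q_+$ is $\ell_J(\beta)=-(\delta_J,\beta)\in\mathbf Z_{\geq0}$. We say that a series $X=\sum X_\beta z^\beta$ *converges at* $r\in\mathbf R_{>0}^I$ if $\sum\|X_\beta\|r^\beta<\infty$.

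**Theorem 4.1.** *Let $|q|<1$. Let $V$ and $W$ be finite dimensional modules of $U^+$ and $U^-$, with every $e_i\otimes f_i$ nilpotent. For each $R>0$ there are polynomials $P_J$ in one variable, with $P_J(0)=1$, such that*
$$\prod_{J\text{ affine}}P_J(z^{\delta_J})\cdot C^{VW}(z)$$
*converges at $(R,\dots,R)$.*

The inverse of this matrix is then meromorphic as well. With Lemma 2.1, this gives part (2) of the Theorem.

Choose $p$ such that, for each $i$, either $e_i^p=0$ on $V$ or $f_i^p=0$ on $W$. By Lemma 2.2(2), the space $U^+_\beta\otimes U^-_{-\beta}$ acts by zero unless $\beta$ lies in
$$S=\{\beta\in Q_+\mid\langle h_j,\beta\rangle\le4p\text{ for all }j\}.$$
Note that $S+\delta_J\subset S$.

*4.1. The function $N$ on $S$.*

**Lemma 4.2.** (1) *The function $N(\beta)-|\beta|$ is bounded below on $S$.*

(2) *There is $a>0$ with the following property. For each $i\in I$ and $l\ge0$, the function $N(\beta)-al\beta_i$ is bounded below on the set of $\beta\in S$ for which*
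$$n_{i,l}(\beta):=1-\#\{J\text{ affine}\mid i\in J,\ \ell_J(\beta)\le l\}\neq0 .$$

*Proof.* The set $S$ lies in a polyhedron whose recession cone is $\{x\ge0\mid(\alpha_j,x)\le0\text{ for all }j\}$. Let $\theta$ run over the primitive integral generators of the finitely many extremal rays of this cone. Every $\beta\in S$ can be written as
$$\beta=\gamma+\sum_\theta s_\theta\theta,$$
with real $s_\theta\geq0$ and with $\gamma\ge0$ in a fixed bounded set. Since $(\theta,x)\le0$ for all $x\ge0$, we obtain
$$N(\beta)\ge|\beta|+\tfrac12\sum_\theta s_\theta|(\theta,\beta)|-\tfrac12(\gamma,\gamma).\tag{4.1}$$
This proves (1).

The part of $\theta$ on a connected component of its support also lies in the cone. So the support of $\theta$ is connected. If $(\theta,\theta)=0$, then $(\alpha_j,\theta)=0$ on the support. In that case $\theta=\delta_J$ for an affine $J$ ([Kac], Theorem 4.3).

Suppose that $n_{i,l}(\beta)\ne0$ and $\theta_i>0$. We claim that $s_\theta\le l$ or $|(\theta,\beta)|\ge l$. If $(\theta,\theta)\neq0$, this follows from $|(\theta,\beta)|\ge s_\theta$.

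Otherwise $\theta=\delta_J$ with $i\in J$, and we may assume $\ell_J(\beta)\le l$. Then there is a second affine $J_1\ni i$ with $\ell_{J_1}(\beta)\le l$. The connected diagram $J$ meets $J_1$, and it is not contained in $J_1$, whose proper subdiagrams have finite type. So $J$ has a vertex outside $J_1$ and adjacent to it, and $\ell_{J_1}(\theta)\ge1$. Hence $s_\theta\le\ell_{J_1}(\beta)\le l$, which proves the claim.

Consequently $s_\theta|(\theta,\beta)|\ge ls_\theta-l^2$ whenever $\theta_i>0$. Since $\beta_i=\gamma_i+\sum s_\theta\theta_i$, (4.1) gives (2) with $a=1/(2k)$, where $k\geq1$ bounds the coordinates of all the $\theta$. Q.E.D.

*4.2. Gaussian operators.* We consider series with coefficients in a finite dimensional algebra. A *Gaussian operator* is a map of the form
$$G:\sum X_\beta z^\beta\longmapsto\sum\chi^\beta u^{N(\beta)}X_\beta z^\beta,\qquad 0<|u|<1,\quad 0<|\chi_j|\le1.$$

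Fix $r_0>0$. For $J\subset I$ and $R\ge r_0$, let $r(J,R)$ be the point with coordinates $R$ on $J$ and $r_0$ elsewhere. For affine $J$, let $X^{J,l}$ be the part of $X$ of level $l$. We call $X$ *$(J,R)$-regular* if, for each $l$, there is a polynomial $P$ with $P(0)=1$ such that $P(z^{\delta_J})X^{J,l}$ converges at $r(J,R)$. Levels are additive and non-negative, so these series form an algebra.

**Lemma 4.3.** *Let $X$ be supported in $S$.*

(1) *If $X$ is $(J,R)$-regular, then $GX$ is $(J,R/|u|)$-regular.*

(2) *If $X$ converges at $(r_0,\dots,r_0)$ and is $(J,R)$-regular for all $J$ and $R$, then $GX$ satisfies the conclusion of Theorem 4.1.*

*Proof.* (1) Put $\delta=\delta_J$. For $\beta$ of level $l$, (1.1) gives $N(\beta+\delta)=N(\beta)+(\rho,\delta)+l$. Therefore
$$G\bigl(P(z^\delta)X^{J,l}\bigr)=P\bigl(\chi^\delta u^{(\rho,\delta)+l}z^\delta\bigr)\,(GX)^{J,l}.$$
By Lemma 4.2(1), if a series supported in $S$ converges at $r$, its image under $G$ converges at $r/|u|$. This proves (1).

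(2) Fix $i$ and $R\geq r_0$, and choose $l$ with $|u|^{al}R\le r_0$. We have
$$GX=\sum_{J\ni i}\ \sum_{k\le l}(GX)^{J,k}+\sum_\beta n_{i,l}(\beta)\,\chi^\beta u^{N(\beta)}X_\beta z^\beta .$$
The last sum converges at $r(\{i\},R)$ by Lemma 4.2(2). By (1), each of the finitely many other terms converges there after multiplication by a polynomial in $z^{\delta_J}$.

Multiplying all these polynomials, for all $i$, we get one series $\prod_JP_J(z^{\delta_J})\cdot GX$ which converges at every $r(\{i\},R)$. Let $n=\#I$. By the inequality of arithmetic and geometric means, it converges at the geometric mean of these $n$ points. All coordinates of that point equal $(Rr_0^{n-1})^{1/n}$, and $R$ is arbitrary. Q.E.D.

*4.3. Proof of Theorem 4.1.* Let $f_i$ act on the dual space $W^*$ by its transpose. The Serre relations still hold, and $y\in U^-$ acts by the transpose of $y^*|_W$. We replace $W$ by $W\oplus W^*$, and regard $C,D$ as series with coefficients in $\mathrm{End}\,V\otimes(\mathrm{End}\,W\oplus\mathrm{End}\,W^*)$. The operation $*$ is induced by the linear map $T$ which transposes and interchanges the two summands. Lemma 2.1 becomes
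$$C=G(TD),\qquad\text{with }u=q,\quad\chi_j=-1.\tag{4.2}$$
By Theorem 3.1, we may take $r_0$ so small that $C$ and $D$ converge at $(r_0,\dots,r_0)$.

**Lemma 4.4.** *If $C$ is $(J,R)$-regular, then $D$ is $(J,R')$-regular for $r_0\le R'<R$.*

*Proof.* For $l>0$ we have $D^{J,l}=-D^{J,0}\sum_{k=1}^lC^{J,k}D^{J,l-k}$. So it suffices to treat $D^{J,0}$.

Let $J^\perp$ be the set of vertices neither in $J$ nor adjacent to it. A weight has level zero exactly when it is supported in $J\cup J^\perp$. For $L\subset I$, let $C_L,D_L$ be obtained by setting $z_j=0$ for $j\notin L$. The generators for $J$ commute with those for $J^\perp$, so (1.5) gives $C^{J,0}=C_JC_{J^\perp}$. Hence $D^{J,0}=D_{J^\perp}D_J$. The first factor converges at $r(J,R')$, and it remains to treat $D_J$.

Put $\delta=\delta_J$, and let $\beta\in Q_+\setminus\mathbf Z\delta$ be supported in $J$. Then $(\beta,\beta)>0$, so $k\beta\notin S$ for large $k$. Every element of $U^+_\beta\otimes U^-_{-\beta}$ thus acts nilpotently and has trace zero. It follows that $\det C_J=\exp\operatorname{tr}\log C_J$ is a series in $z^\delta$ alone.

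By hypothesis, some $A=P(z^\delta)C_J$ is holomorphic for $|z_j|<R$ $(j\in J)$. We have $\det A=g(z^\delta)$, where $g(w)$ is holomorphic for $|w|<R^{|\delta|}$ and $g(0)=1$. Choose a polynomial $P_1$, with $P_1(0)=1$, which has the zeros of $g$ in $|w|\le R'^{\,|\delta|}$, counted with multiplicity. Then
$$P_1(z^\delta)D_J=(PP_1/g)(z^\delta)\cdot\operatorname{adj}A$$
is holomorphic near the closed polydisc of radius $R'$. Q.E.D.

The series $D$ is $(J,r_0)$-regular. If $D$ is $(J,R)$-regular, then $C$ is $(J,R/|q|)$-regular by (4.2) and Lemma 4.3(1). By Lemma 4.4, $D$ is then $(J,R/|q|^{1/2})$-regular. Iterating, we find:
$$C\text{ and }D\text{ are }(J,R)\text{-regular for all }J\text{ and }R.\tag{4.3}$$
Lemma 4.3(2), applied to $X=TD$, completes the proof of Theorem 4.1. Q.E.D.

**Example.** Let $I=\{0,1\}$, $d_i=1$ and $(\alpha_0,\alpha_1)=-m\le-2$, and let $|q|<1$. On $V=W=\mathbf Cu_+\oplus\mathbf Cu_-$, let $e_0=f_1$ be the matrix unit $u_+\mapsto u_-$, and let $e_1=f_0$ be its transpose. Only alternating monomials act non-trivially. Hence there are series $\varphi,\psi,\omega$ in $w=z_0z_1$ with
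$$C(u_+\otimes u_+)=\varphi\,u_+\otimes u_+,\qquad C(u_+\otimes u_-)=\psi\,u_+\otimes u_-+z_0\,\omega\,u_-\otimes u_+ .$$
The other entries follow by the symmetry $0\leftrightarrow1$, $+\leftrightarrow-$. Put
$$G_0w^k=q^{(m-2)k^2+2k}w^k,\qquad G_1w^k=q^{(m-2)k^2+mk}w^k.$$
Lemma 2.1 gives
$$\psi=G_0\Bigl(\frac1\varphi\Bigr),\qquad\varphi=G_0\Bigl(\frac{\psi}{\psi^2-w\omega^2}\Bigr),\qquad\omega=G_1\Bigl(\frac{\omega}{\psi^2-w\omega^2}\Bigr).$$
Together with $\varphi(0)=\psi(0)=1$ and $\omega(0)=q^{-1}-q$, these equations determine the three series. For instance,
$$\varphi=1+\frac{q^m(q^{-1}-q)^2}{1-q^{2m}}\,w+\cdots .$$

For $m\ge3$, the three functions are entire. By the first equation, $\varphi$ and $\psi$ cannot both be polynomials.

For $m=2$, the solution is the one in [N]:
$$\varphi=\frac{(q^2w;q^4)_\infty^2}{(w;q^4)_\infty(q^4w;q^4)_\infty},\qquad\psi=\frac{1-w}{1-q^2w}\,\varphi,\qquad\omega=\frac{q^{-1}-q}{1-q^2w}\,\varphi .$$
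So the poles allowed in Theorem 4.1 do occur. Moreover, $\psi^2-w\omega^2$ vanishes at $w=q^2$, so $C$ and $D$ cannot both converge at $z_0=z_1=q$. For $0<q<1$ this point has $\varepsilon=2$. Thus the constant in Theorem 3.1 is optimal within a factor of $60$, uniformly in $q\in(0,1)$.

## §5. 2-point functions of $q$-vertex operators

We now replace $H(\lambda),H(\mu),H(\nu)$ by the Verma modules $M(\lambda),M(\mu),M(\nu)$ of $U$, and take $U$-linear $\Phi,\Phi'$. The 2-point function is defined as in 1.2. In affine type, its meromorphy follows from [FR] and [KS]. Let $\Omega$ be the operator which multiplies $z^\beta$ by
$$\Omega_\beta=q^{-2N(\beta)-2(\mu,\beta)}.$$

**Theorem 5.1.** *Let $\mathfrak g$ be symmetrizable and $|q|\ne1$. Assume that $\Omega_\beta\ne1$ for $\beta\in Q_+\setminus\{0\}$, and that $|q^{(\mu,\alpha_j)}|=|q|^{m_j}$ with all $m_j\ge0$. Let $V,W$ be as in Theorem 4.1. Then $(\pi_+\otimes\pi_-)\,\Xi(z)$ converges near $0$ and extends meromorphically to $\mathbf C^I$.*

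*Proof.* By the first assumption, there is a unique series $\Theta=\sum z^\beta\Theta_\beta$, with $\Theta_\beta\in U^+_\beta\otimes U^-_{-\beta}$ and $\Theta_0=1$, such that
$$\Theta=C\cdot\Omega(\Theta).\tag{5.1}$$
This is the equation of [ABRR] (see also [M]). We check that $\Xi(z)=\Theta(v_0\otimes w_0)$.

For $y\in U^-_{-\beta-\alpha_i}$ we have in $M(\mu)$
$$t_i^{-1}e_i\,yu_\mu=-c_i^{-1}\bigl((\partial_i-q^{(\alpha_i,\beta-2\mu)}\partial_i^*)y\bigr)u_\mu.\tag{5.2}$$
Set $Z_\beta=(\partial_i-q^{(\alpha_i,\beta-2\mu)}\partial_i^*)\Theta_{\beta+\alpha_i}-c_ie_i\Theta_\beta$. Substitute (5.1), and use (1.3), (1.5) and $\Omega_{\gamma+\alpha_i}=q^{2(\alpha_i,\gamma-\mu)}\Omega_\gamma$. The result is
$$Z_\beta=\sum_\gamma q^{(\alpha_i,\beta-\gamma)}\,\Omega_{\gamma+\alpha_i}\,C_{\beta-\gamma}Z_\gamma .$$
Hence $Z_\beta=0$ by induction. By (1.2) and (5.2), the vector $\sum_\beta\Theta_\beta(v_0\otimes u_\mu)$, with its factors interchanged, is killed by all $e_i$.

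Next, let $y\in U^-_{-\beta}$ with $\beta\ne0$, and suppose that all $e_i$ kill $yu_\mu$. Then (1.4) and (5.2) give $(e_ix,y)=q^{(\alpha_i,\beta-\alpha_i-2\mu)}(xe_i,y)$. Moving each letter of a monomial $x$ once from the left end to the right, we get $(x,y)=\Omega_\beta(x,y)$. So $y=0$. The vector above is therefore the only one with leading term $v_0$, and it equals $\Phi u_\lambda$. As in Proposition 1.1, $\Xi(z)=\Theta(v_0\otimes w_0)$.

Now let all series act on $V\otimes W$, so that they are supported in $S$. If $|q|>1$, put $(G,X,Y)=(\Omega,C,\Theta)$. If $|q|<1$, put $(G,X,Y)=(\Omega^{-1},D,\Omega\Theta)$. In both cases $G$ is Gaussian by the second assumption, and
$$Y=X\cdot G(Y).\tag{5.3}$$

The multipliers $g_\beta$ of $G$ tend to $0$ on $S$, by Lemma 4.2(1). So some $L\geq1$ bounds both $|g_\beta|$ and $|1-g_\beta|^{-1}$ on $S\setminus\{0\}$. For $\beta\neq0$, (5.3) gives
$$\|Y_\beta\|\le L^2\sum_{\gamma\ne0}\|X_\gamma\|\,\|Y_{\beta-\gamma}\|.$$
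Thus $Y$ converges at $(r_0,\dots,r_0)$, once $r_0$ is so small that $L^2\sum_{\gamma\neq0}\|X_\gamma\|r_0^{|\gamma|}<1$.

By Lemma 2.1, (4.3) also holds for $|q|>1$. Repeated use of (5.3) and Lemma 4.3(1) shows that $Y$ is $(J,R)$-regular for all $J$ and $R$. Then $GY$ is meromorphic by Lemma 4.3(2), and so is $Y$ by (5.3). The series $\Theta$ is one of these two. Q.E.D.

## Reference

[ABRR] Arnaudon D, Buffenoir E, Ragoucy E and Roche Ph, Universal solutions of quantum dynamical Yang-Baxter equations, *Lett. Math. Phys.* **44** (1998) 201–214.

[EM] Etingof P and Moura A, On the quantum Kazhdan-Lusztig functor, arXiv:math/0203003.

[EV] Etingof P and Varchenko A, Exchange dynamical quantum groups, *Commun. Math. Phys.* **205** (1999) 19–52.

[F] Fang X, Quantum groups, $q$-Boson algebras and quantized Weyl algebras, arXiv:1004.0171.

[FR] Frenkel I B and Reshetikhin N Yu, Quantum affine algebras and holonomic difference equations, *Commun. Math. Phys.* **146** (1992) 1–60.

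[GK] Gabber O and Kac V G, On defining relations of certain infinite-dimensional Lie algebras, *Bull. Amer. Math. Soc.* **5** (1981) 185–189.

[K] Kashiwara M, On crystal bases of the $q$-analogue of universal enveloping algebras, *Duke Math. J.* **63** (1991) 465–516.

[Kac] Kac V G, Infinite dimensional Lie algebras, 3rd edition, Cambridge Univ. Press (1990).

[KS] Kazhdan D and Soibelman Y, Representations of quantum affine algebras, *Selecta Math.* **1** (1995) 537–595.

[L] Lusztig G, Introduction to quantum groups, Birkhäuser (1993).

[M] Mudrov A, R-matrix and inverse Shapovalov form, arXiv:1412.3384.

[N] Nakashima T, Quantum R-matrix and intertwiners for the Kashiwara algebra, arXiv:hep-th/9307130.

[R] Rosso M, Analogues de la forme de Killing et du théorème d'Harish-Chandra pour les groupes quantiques, *Ann. Sci. Éc. Norm. Sup.* **23** (1990) 445–467.

[S] Smith C, On analytic analogues of quantum groups, arXiv:1806.10502.

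[T1] Tanisaki T, Killing forms, Harish-Chandra isomorphisms, and universal $R$-matrices for quantum algebras, *Int. J. Mod. Phys.* **A7** Suppl. 1B (1992) 941–961.

[T2] Tanisaki T, Characters of integrable highest weight modules over a quantum group, arXiv:1506.00826.
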